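\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}

\title{Grothendieck subgroups of surface bundle groups\\ and of groups that fiber twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Grothendieck rigidity fails, in a subgroup of finite index, for a large class of groups that need not contain any direct product. The class includes every extension of the genus two surface group, or of the free group of rank two, by a finitely presented large group, whatever the monodromy. It also includes the fundamental group of every compact complex manifold that maps holomorphically onto a product of two curves of genus at least two. The subgroups we find are equalizers of two homomorphisms. We prove them finitely generated by means of ``slow'' automorphisms of the fiber, and we compute their profinite completions by an argument from recursion theory.
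\end{abstract}

\section{Introduction}

In 1970, A Grothendieck raised the following problem \cite{gro}: if an inclusion $H\to G$ of finitely presented, residually finite groups induces an isomorphism of profinite completions, must $H$ equal $G$? Platonov and Tavgen' \cite{pt} found counterexamples in which $H$ is finitely generated, and Bridson and Grunewald \cite{bg} found finitely presented ones. Call a finitely generated proper subgroup $H<G$ a \emph{Grothendieck subgroup} if $\widehat H\to\widehat G$ is an isomorphism, and call $G$ \emph{Grothendieck rigid} if it has no such subgroup. The problem now is to decide which naturally occurring groups are rigid.

For bundles over the circle the answer is known. Finitely generated 3--manifold groups are rigid, by work of Long and Reid \cite{lr} and Sun \cite{sun}, and so are the groups $F_n\rtimes\Z$, by work of Jaikin-Zapirain and Lubotzky \cite{jl}. Over a larger base, the direct product $F_4\times F_4$ is not rigid: the subgroups of \cite{pt} are fiber products in the style of Mihailova \cite{mih}. That argument depends on the two factors commuting, and it does not apply to a twisted product. The other standard source of examples is the Rips construction (see \cite{bri,ff}), in which $G$ is built for the purpose. This paper treats twisted products that are given in advance.

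Our subgroup is the equalizer of two maps onto a group $Q$, of which one kills the fiber and the other does not. In place of elements that commute with the fiber we use \emph{slow} elements. Roughly speaking, these distort the fiber by a small amount as seen through one map, while moving a long way as seen through the other. In Section 4 we prove that the equalizer is finitely generated if there are enough slow elements, and in Section 5 we find them. Recall that a group is \emph{large} if it has a finite index subgroup that maps onto a nonabelian free group.

\begin{thm}\label{main}
Let $G$ be a finitely presented group with a finitely generated normal subgroup $M$ such that $G/M$ is large. Suppose that a finite index subgroup $G_0$ of $G$ has a homomorphism to a free group under which $M\cap G_0$ has nonabelian image. Then some finite index subgroup of $G$ has infinitely many conjugacy classes of Grothendieck subgroups, all of infinite index.
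\end{thm}

In Section 6 we use the hyperelliptic involution, and an idea of Bogomolov and Tschinkel \cite{bt}, to show that the second hypothesis is automatic for the smallest fibers.

\begin{thm}\label{two}
Let $1\to M\to G\to B\to 1$ be exact, where $M$ is either the fundamental group of the closed orientable surface of genus two or the free group of rank two, and $B$ is finitely presented and large. Then $G$ satisfies the conclusion of Theorem \ref{main}.
\end{thm}

In particular, every finite index subgroup of $F_2\rtimes F_n$ is Grothendieck rigid if and only if $n\le 1$. Theorem \ref{two} also covers Mosher's word hyperbolic surface-by-free groups with genus two fiber \cite{mos}, which do not even contain $\Z^2$. For other fibers, the homomorphism that we need comes from a second fibration.

\begin{thm}\label{twice}
The conclusion of Theorem \ref{main} holds for $G=\pi_1(X)$ in each of the following cases.
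\begin{enumerate}
\item[\rm(i)] $X$ is a compact connected complex manifold with a surjective holomorphic map to a product of two compact Riemann surfaces of genus at least two.
\item[\rm(ii)] $X$ has two structures of a surface bundle over a surface, with different fiber subgroups, where the fibers and bases are closed, orientable and of genus at least two.
\end{enumerate}
\end{thm}

\section{Background and definitions}

The profinite completion $\widehat G$ is the inverse limit of the finite quotients of $G$. For $H<G$, the map $\widehat H\to\widehat G$ is onto if $H$ maps onto every finite quotient of $G$. It is one-to-one if every homomorphism from $H$ onto a finite group extends to $G$.

\begin{defn}
The \emph{equalizer} of homomorphisms $q,q'\colon G\to Q$ is the subgroup $\{g\in G: q(g)=q'(g)\}$.
\end{defn}

If $(q,q')\colon G\to Q\times Q$ is onto, the equalizer is the preimage of the diagonal, and its index is the order of $Q$.

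\begin{defn}
A subset $A$ of a finitely generated group is \emph{r.e.} if the words that represent elements of $A$ can be listed by an algorithm. It is \emph{co-r.e.} if its complement is r.e.
\end{defn}

Neither notion depends on the finite generating set. We will use two embedding theorems.

\begin{thm}[Higman \cite{hig}]\label{higman}
A group with generators $g_0,g_1,\dots$ and a recursively enumerable set of relations embeds in a finitely presented group, in such a way that a word for the image of $g_e$ can be computed from $e$.
\end{thm}

\begin{thm}[Miller {\cite[Lemma 3.6]{mil2}}]\label{miller}
If $z$ is a nontrivial element of a finitely presented group $K$, then $K$ embeds in a finitely presented group that is the normal closure of $z$.
\end{thm}

We also use some standard facts. A nontrivial, finitely generated, normal subgroup of a free group, or of a closed hyperbolic surface group, has finite index. A perfect group $Q_0$ has a universal central extension $Q$, with kernel $H_2(Q_0,\Z)$ and with $H_1(Q,\Z)=H_2(Q,\Z)=0$. Every central extension of a group with $H_1=H_2=0$ splits.

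The next three sections prove the following statement, which we repeat for convenience.

\begin{restated}
Let $G$ be a finitely presented group with a finitely generated normal subgroup $M$ such that $G/M$ is large. Suppose that a finite index subgroup $G_0$ of $G$ has a homomorphism to a free group under which $M\cap G_0$ has nonabelian image. Then some finite index subgroup of $G$ has infinitely many conjugacy classes of Grothendieck subgroups, all of infinite index.
\end{restated}

\begin{rmk}
Our method needs the passage to finite index, so it does not decide whether $G$ itself is rigid. It does not settle the case of a surface bundle with fiber genus at least three and arbitrary monodromy. We make no claim that our subgroups are finitely presented.
\end{rmk}

\section{Preliminary lemmas}

We first choose the target $Q$. The construction is that of Miller \cite{mil1}, who used it to obtain a group all of whose nontrivial quotients have unsolvable word problem. We need a slightly stronger property, so we give the proof.

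\begin{lemma}\label{Q}
There is an infinite, finitely presented group $Q$, with $H_1(Q,\Z)=H_2(Q,\Z)=0$, that has no proper co-r.e.\ normal subgroup. In particular $Q$ has no nontrivial finite quotient.
\end{lemma}

\begin{proof}
Choose disjoint recursively enumerable sets $I,J$ of natural numbers such that no computable set contains $I$ and misses $J$. In the group
$$
\langle z,u_0,u_1,\dots\mid u_e=1\ (e\in I),\ \ u_e=z\ (e\in J)\rangle
$$
the element $z$ is nontrivial. By Theorems \ref{higman} and \ref{miller}, this group embeds in a finitely presented group $Q_0$ that is normally generated by $z$, and in which a word for $u_e$ can be computed from $e$.

Suppose that $D$ is a proper co-r.e.\ normal subgroup of $Q_0$. Then $z\notin D$, so for each $e$ at least one of $u_e$ and $u_e^{-1}z$ lies outside $D$. List the complement of $D$ until one of these two words appears. The set of $e$ for which $u_e^{-1}z$ appears first is computable. It contains $I$ and misses $J$, which is a contradiction.

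Subgroups of finite index are co-r.e., so $Q_0$ has no nontrivial finite quotient. It is therefore infinite and perfect. Let $Q$ be its universal central extension. Since $H_2(Q_0,\Z)$ is finitely generated, $Q$ is finitely presented.

Suppose that $D$ is a proper co-r.e.\ normal subgroup of $Q$. Let $D^*$ be the preimage of the center of $Q/D$. An element $g$ lies in $D^*$ exactly when $[g,x]\in D$ for each of the finitely many generators $x$, so $D^*$ is co-r.e. It is proper, because $Q/D$ is nontrivial and perfect, and it contains the kernel of $Q\to Q_0$. Its image is then a proper co-r.e.\ normal subgroup of $Q_0$, which is impossible.
\end{proof}

Fix this group $Q$ for the rest of the paper. The next lemma reduces Theorem \ref{main} to a question of finite generation. The last paragraph of its proof follows Platonov and Tavgen' \cite{pt}; see also \cite{bg}. The paragraphs before it replace their use of the direct product.

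\begin{lemma}\label{profinite}
Let $G$ be finitely presented, and let $(q,q')\colon G\to Q\times Q$ be onto. If the equalizer $H$ of $q$ and $q'$ is finitely generated, then it is a Grothendieck subgroup of $G$ of infinite index.
\end{lemma}

\begin{proof}
The index is infinite because $Q$ is. Let $N$ be the kernel of $(q,q')$. Neither $G/N\cong Q\times Q$ nor $H/N\cong Q$ has a nontrivial finite quotient. Thus $N$ maps onto every finite quotient of $G$ and of $H$. In particular $\widehat H\to\widehat G$ is onto. It remains to extend to $G$ a given homomorphism $\varphi$ from $H$ onto a finite group $\Phi$.

Let $K=N\cap\ker\varphi$, and let $A$ be the normalizer of $K$ in $G$. Note that $A$ contains $H$. We claim that $A$ is co-r.e. Since $H$ is finitely generated and $G$ is finitely presented, we can list all words in the generators of $G$ that represent elements of $H$, together with their values under $\varphi$. Since $Q$ is finitely presented, $N$ is r.e. Hence both $K$ and $N\setminus K$ are r.e. As $K$ has finite index in $N$, an element $g$ lies outside $A$ if and only if $gkg^{-1}\in N\setminus K$ for some $k\in K$. This proves the claim.

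Now let $D=\{x\in Q:(1,x)\in A/N\}$. This subgroup is normal in $Q$, because $A/N$ contains the diagonal. It is co-r.e., because we may lift each generator of $1\times Q$ to $G$ and test the resulting words against $A$. By Lemma \ref{Q}, $D=Q$. Therefore $A=G$, and $K$ is normal in $G$.

The group $G/K$ is an extension of the finite group $N/K\cong\Phi$ by $Q\times Q$. The map $Q\times Q\to\Out(\Phi)$ is trivial, so the centralizer $C$ of $N/K$ maps onto $Q\times Q$, with central kernel. This central extension splits, since $Q\times Q$ has $H_1=H_2=0$. It follows that $G/K\cong (N/K)\times(Q\times Q)$. Projection to the first factor gives a homomorphism $\psi\colon G\to\Phi$ that agrees with $\varphi$ on $N$. For $h\in H$, the elements $\varphi(h)$ and $\psi(h)$ act in the same way on $\varphi(N)=\Phi$ by conjugation. So $h\mapsto\varphi(h)^{-1}\psi(h)$ is a homomorphism from $H/N\cong Q$ to the center of $\Phi$. It is trivial, since $Q$ is perfect. Thus $\psi$ extends $\varphi$.
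\end{proof}

\section{Equalizers with enough slow elements are finitely generated}

Fix a finite presentation $\langle x_1,\dots,x_d\mid R\rangle$ of $Q$. A \emph{$Q$--word} is a word $u$ in the letters $x_i^{\pm1}$, and $|u|$ is its length. The length of an element of $Q$ is the least length of a $Q$--word representing it.

\begin{defn}
Let $M$ be a normal subgroup of $G$, and let $q\colon G\to Q$ be a homomorphism.
\begin{enumerate}
\item[(a)] A finite generating set $S=S^{-1}$ of $M$ is \emph{adapted} to $q$ if every element of $q(S)$ has length at most one, and every $x_i$ lies in $q(S)$.
\item[(b)] A word in $S$ is \emph{$k$--bounded} if $q$ takes each of its initial segments to an element of length at most $k$.
\item[(c)] An element $t\in G$ is \emph{slow} if $q(t)=1$ and, for each $s\in S$, the element $t^{-1}st$ is represented by a $2$--bounded word in $S$.
\end{enumerate}
\end{defn}

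We define three constants. Let $\rho$ be two more than the largest of $2$ and the lengths of the relators in $R$. Consider the finitely many equations $vc=v'$ that hold in $Q$ among $Q$--words with $|v|,|v'|\le\rho$ and $|c|\le1$. Choose $\lambda\ge\rho$ so that in each case $vc(v')^{-1}$ is freely equal to a product of words $ur^{\pm1}u^{-1}$, with $r\in R$ and $|u|\le\lambda$. Put $n=\lambda+1$. It is essential that $n$ depends \emph{only on the presentation of $Q$}.

\begin{thm}\label{fg}
Let $G$ be finitely generated, and let $M$ be a normal subgroup with a generating set $S$ adapted to $q\colon G\to Q$. Let $q'\colon G\to Q$ be a homomorphism that is trivial on $M$. Suppose that every element of $Q$ of length at most $n$ is equal to $q'(t)$ for some slow $t$. Then the equalizer $H$ of $q$ and $q'$ is finitely generated.
\end{thm}

\begin{proof}
The idea is to push relations back toward a base point, much as in the criterion of Bieri, Neumann and Strebel \cite{bns} for the kernel of a map to $\Z$. Each push gains $n$ and loses at most $\lambda$.

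Choose $\bar x_i\in S$ with $q(\bar x_i)=x_i$. For a $Q$--word $u$, let $\bar u\in M$ be obtained by replacing each $x_i$ with $\bar x_i$. For $s\in S$, choose a $Q$--word $c(s)$ of length at most one that represents $q(s)$. Let
$$
T=\{\bar r: r\in R\}\ \cup\ \{s\,\overline{c(s)}^{\,-1}: s\in S\}.
$$
Each element of $T$ is a word in $S$ of length at most $\rho-2$. The normal closure of $T$ in $M$ is $M\cap\ker q$, which equals $M\cap H$.

Let $L$ be the subgroup of $H$ generated by the following finitely many elements.
\begin{enumerate}
\item For each $g$ in a finite generating set of $G$, one element of $gM\cap H$. Such an element exists because $q(M)=Q$ and $q'(M)=1$.
\item For each $Q$--word $u$ of length $n$, the element $h_u=\bar u\,t_u$, where $t_u$ is a slow element with $q'(t_u)=u$ in $Q$. Note that $q(h_u)=u=q'(h_u)$.
\item The elements $\bar u\tau\bar u^{-1}$, for $\tau\in T$ and $|u|<n$.
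\end{enumerate}
We will show that $L=H$. By (1) we have $LM=G$, so $H=L\,(M\cap H)$. It is therefore enough to prove that $M\cap H$ lies in $L_0=L\cap M$.

The group $M$ acts on the right on the set $Z$ of cosets $L_0m$, with $m\in M$. Let $z_0$ be the coset $L_0$. Call $z\in Z$ \emph{flat} if $z\tau=z$ for all $\tau\in T$. If $z$ is flat, then $zs=z\,\overline{c(s)}$ for every $s\in S$.

\begin{claim}\label{local}
Suppose that $z\bar u$ is flat whenever $|u|\le\lambda$. Let $w$ be a $\rho$--bounded word in $S$, and let $v$ be a $Q$--word representing $q(w)$, with $|v|\le\rho$. Then $zw=z\bar v$.
\end{claim}

\begin{proof}
Each $\bar u\bar r\bar u^{-1}$ with $r\in R$ and $|u|\le\lambda$ fixes $z$. By the choice of $\lambda$, it follows that $z\bar v_0\bar c=z\bar v$ whenever $v_0c=v$ in $Q$, with $|v_0|\le\rho$ and $|c|\le1$. Taking $v_0$ and $c$ empty proves the claim when $w$ is empty.

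Otherwise write $w=w_0s$, and let $v_0$ represent $q(w_0)$, with $|v_0|\le\rho$. By induction $zw_0=z\bar v_0$, and this point is flat since $\rho\le\lambda$. Hence $zw=z\bar v_0\,\overline{c(s)}=z\bar v$.
\end{proof}

\begin{claim}\label{global}
The point $z_0\bar u$ is flat for every $Q$--word $u$.
\end{claim}

\begin{proof}
The assertion is that $\bar u\tau\bar u^{-1}\in L_0$ for all $\tau\in T$. We induct on $|u|$. For $|u|<n$ it holds by (3). Otherwise write $u=u_1u_2$ with $|u_1|=n$. Let $t=t_{u_1}$, and let $\theta$ be the automorphism $m\mapsto t^{-1}mt$ of $M$. Note that $q\theta=q$.

If $v$ is an initial segment of $u_2$, then $|v|+\lambda\le|u|-n+\lambda<|u|$. By the inductive hypothesis, Claim \ref{local} applies at the point $z_0\bar v$. For a letter $x$, the element $\theta(\bar x)$ is represented by a $2$--bounded word, so $z_0\bar v\,\theta(\bar x)=z_0\bar v\bar x$. Reading $u_2$ one letter at a time gives
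$$
z_0\,\theta(\bar u_2)=z_0\bar u_2 .
$$
Now let $\tau\in T$. Replace each letter $s$ of $\tau$ by a $2$--bounded word for $\theta(s)$. The result is a $\rho$--bounded word for $\theta(\tau)$, and its image in $Q$ is trivial. Claim \ref{local}, applied at $z_0\bar u_2$, gives
$$
z_0\bar u_2\,\theta(\tau)=z_0\bar u_2 .
$$
The two equations together say that $\theta(\bar u_2\tau\bar u_2^{-1})$ fixes $z_0$, and so lies in $L_0$. Since $h_{u_1}=\bar u_1t$ belongs to $L$, it normalizes $L_0$. Therefore
$$
\bar u\tau\bar u^{-1}=h_{u_1}\,\theta(\bar u_2\tau\bar u_2^{-1})\,h_{u_1}^{-1}\in L_0 .\qedhere
$$
\end{proof}

By Claim \ref{global}, the set of points $z_0\bar u$ is invariant under $S$, so it is all of $Z$. Every point of $Z$ is thus flat, and the normal closure $M\cap H$ of $T$ acts trivially on $Z$. In particular it fixes $z_0$, which means that $M\cap H\subset L_0$.
\end{proof}

\section{Slow elements exist in a subgroup of finite index}

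Let $G$ and $M$ be as in Theorem \ref{main}. The plan is to choose the elements $t_j$ first, and only afterwards to choose $q$. We will read $q$ from a few widely separated edges in a large covering graph, so that the $t_j$ are slow.

\medskip\noindent\textbf{Two maps to free groups.}
Replace $G$ by a finite index subgroup, and $M$ by its intersection with that subgroup. We may then assume that there are homomorphisms $p$ and $p'$ from $G$ onto nonabelian free groups, with $p(M)$ nonabelian and $p'(M)=1$. The subgroup $p(M)$ is finitely generated and normal, so it has finite index. Replace $G$ by $p^{-1}(p(M))$, and compose $p$ with a surjection onto the free group $F$ on $a$ and $b$. We now have $p(M)=F$.

Let $g_1,\dots,g_k$ be the elements of $Q$ of length at most $n$. Replace $G$ by the preimage under $p'$ of a finite index subgroup of rank greater than $k$. This does not change $M$. Let $f_0,\dots,f_k$ be part of a basis of $p'(G)$. Since $p(M)=F$ and $p'(M)=1$, we can choose $t_0,\dots,t_k\in G$ with
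$$
p(t_j)=1,\qquad p'(t_j)=f_j .
$$
For $x\in Q$, let $q'_x\colon G\to Q$ be the composition of $p'$ with the map that sends $f_0$ to $x$, sends $f_j$ to $g_j$ for $1\le j\le k$, and kills the remaining basis elements.

\medskip\noindent\textbf{The covering graph.}
Choose a finite generating set $S_0=S_0^{-1}$ of $M$ that contains elements $\tilde a$ and $\tilde b$ with $p(\tilde a)=a$ and $p(\tilde b)=b$. For each $j$ and each $s\in S_0$, choose a word $W_{j,s}$ in $S_0$ representing $t_j^{-1}st_j$.

In any covering of the rose with petals $a$ and $b$, a word in $S_0$ traces an edge path from each vertex: we replace each letter $s$ by the reduced word $p(s)$. Let $\ell\ge1$ be an upper bound for the lengths of the paths traced by the letters of $S_0$ and by the words $W_{j,s}$. These lengths do not depend on the covering.

Since $F$ is residually finite, it has a finite quotient $\overline F$ with the following two properties.
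\begin{enumerate}
\item No nontrivial element of length at most $\ell$ dies in $\overline F$.
\item The homomorphism $F\to\Z/d(\ell+1)\Z$ with $a\mapsto0$ and $b\mapsto1$ factors through $\overline F$.
\end{enumerate}
Let $Y$ be the corresponding covering of the rose, based at the identity of $\overline F$. For $1\le i\le d$, \emph{mark} the $a$--edge $e_i$ that leaves the vertex $b^{\,i(\ell+1)}$. The \emph{label} of an edge path is the element of $Q$ obtained by reading $x_i$ or $x_i^{-1}$ each time the path crosses $e_i$ forwards or backwards. It depends only on the homotopy class of the path relative to its endpoints.

\begin{lemma}\label{graph}
The graph $Y$ stays connected when the marked edges are deleted. Every edge path of length at most $\ell$ has a label of length at most one.
\end{lemma}

\begin{proof}
The homomorphism in (2) is constant along $a$--edges, and changes by one along $b$--edges. Its values on different marked edges are at cyclic distance greater than $\ell$. Hence $e_i$ lies on a circuit of $a$--edges that contains no other marked edge, which proves the first statement. Also, a path of length at most $\ell$ meets at most one marked edge. By (1) the image of such a path is a tree, so its crossings of that edge alternate in direction.
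\end{proof}

Let $G'=p^{-1}(\pi_1(Y))$ and $M'=M\cap G'$. Then $G'$ has finite index in $G$ and contains every $t_j$. Define $q\colon G'\to Q$ by letting $q(g)$ be the label of the loop $p(g)$.

\begin{lemma}\label{slow}
The group $M'$ has a generating set adapted to $q$ for which every $t_j$ is slow.
\end{lemma}

\begin{proof}
For each vertex $y$ of $Y$, choose a word $m_y$ in $\tilde a^{\pm1},\tilde b^{\pm1}$ that traces a path from the base vertex to $y$ without using a marked edge. Take the empty word for the base vertex. Write $ys$ for the end of the path traced by $s\in S_0$ from $y$. Let $S$ be the set of Schreier generators
$$
\sigma(y,s)=m_y\,s\,m_{ys}^{-1}.
$$
This set generates $M'$, and $\sigma(y,s)^{-1}=\sigma(ys,s^{-1})$. The element $q(\sigma(y,s))$ is the label of the path traced by $s$ from $y$. It has length at most one by Lemma \ref{graph}. It equals $x_i$ when $s=\tilde a$ and $y$ is the initial vertex of $e_i$. So $S$ is adapted to $q$.

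We have $q(t_j)=1$, since $p(t_j)=1$. Fix $j$ and $\sigma=\sigma(y,s)$. Replace each letter $s'$ of the word $m_ysm_{ys}^{-1}$ by $W_{j,s'}$. This gives a word $W=s_1\cdots s_N$ in $S_0$ that represents $t_j^{-1}\sigma t_j$.

Since $p(W_{j,s'})=p(s')$, the paths traced by $W_{j,s'}$ and by $s'$ from any vertex are homotopic relative to their endpoints. Consider the path traced by an initial segment of $W$ from the base vertex. Its label is a product of two factors. The first is the label of an initial segment of $m_ysm_{ys}^{-1}$, which is $1$ or $q(\sigma)$. The second is the label of a path of length at most $\ell$. The product therefore has length at most two.

Finally, let $y_0,\dots,y_N$ be the vertices reached by the initial segments of $W$. Both $y_0$ and $y_N$ are the base vertex, so
$$
t_j^{-1}\sigma t_j=\sigma(y_0,s_1)\,\sigma(y_1,s_2)\cdots\sigma(y_{N-1},s_N).
$$
The image under $q$ of the product of the first $i$ factors is the label of the path traced by $s_1\cdots s_i$. This word in $S$ is therefore $2$--bounded.
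\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Restrict $q'_x$ to $G'$, and let $H_x<G'$ be the equalizer of $q$ and $q'_x$. By Lemma \ref{slow} and Theorem \ref{fg}, $H_x$ is finitely generated. We have $q(M')=Q$ and $q'_x(M')=1$, and the elements $q'_x(t_j)$ generate $Q$. Hence $(q,q'_x)$ maps $G'$ onto $Q\times Q$. By Lemma \ref{profinite}, $H_x$ is a Grothendieck subgroup of $G'$ of infinite index.

Suppose that $gH_xg^{-1}=H_{x'}$ with $g\in G'$, and put $c=q(g)\,q'_x(g)^{-1}$. Then every $h\in H_{x'}$ satisfies
$$
q'_{x'}(h)=q(h)=c\,q'_x(h)\,c^{-1}.
$$
Each coset $t_jM'$ meets $H_{x'}$, so $q'_{x'}(t_j)=c\,q'_x(t_j)\,c^{-1}$ for all $j$. For $j\ge1$ this says that $c$ commutes with $g_j$, so $c$ is central. For $j=0$ it then says that $x'=x$. Since $Q$ is infinite, the subgroups $H_x$ lie in infinitely many conjugacy classes.
\end{proof}

\section{Bundles and complex manifolds}

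To prove Theorem \ref{two} we need a free quotient of a finite index subgroup of the fiber group that almost all automorphisms respect. We get it by passing alternately to branched covers and to quotients that forget a cone point. This idea is due to Bogomolov and Tschinkel \cite{bt}. Markovi\'c \cite{mar} applied their construction to the genus two mapping class group. We give the short argument in the form that we need.

\begin{lemma}\label{aut}
Let $M$ be the genus two surface group or the free group of rank two. Then a finite index subgroup $A$ of $\Aut(M)$ has a homomorphism to a free group under which $A\cap\Inn(M)$ has nonabelian image.
\end{lemma}

\begin{proof}
For finitely generated groups $\Lambda$ and $\Lambda'$, write $\Lambda\rightsquigarrow\Lambda'$ if some finite index subgroup $A$ of $\Aut(\Lambda)$ has a homomorphism to $\Aut(\Lambda')$ that takes $A\cap\Inn(\Lambda)$ to a subgroup commensurable with $\Inn(\Lambda')$. This relation is transitive. Write $S^2(\cdots)$ and $T^2(\cdots)$ for the orbifold fundamental groups of the sphere and the torus with the listed cone points. The relation holds in three situations.

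(a) $\Lambda'$ has finite index in $\Lambda$. Take $A$ to be the stabilizer of $\Lambda'$.

(b) $\Lambda'$ is obtained by killing an element whose conjugacy class has a finite orbit under $\Aut(\Lambda)$. Take $A$ to be the stabilizer of that class. This applies to a torsion element of a cocompact Fuchsian group, so we may forget a cone point. It also applies to $[a,b]^2\in F_2$, since every automorphism of $F_2$ takes $[a,b]$ to a conjugate of $[a,b]^{\pm1}$.

(c) $\Lambda$ is the genus two surface group or $T^2(2)$, and $\Lambda'$ is the group of the quotient orbifold by the hyperelliptic involution. Take $A$ to be the orientation preserving automorphisms. Each is induced by a homeomorphism \cite{zvc}. Up to isotopy this homeomorphism commutes with the involution: in genus two see Birman and Hilden \cite{bh}, and on the torus take a linear map. So the automorphism extends to $\Lambda'$. The extension is unique, because $\Lambda$ has trivial centralizer in $\Lambda'$, and thus extension is a homomorphism.

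Both choices of $M$ lead to $T^2(2)$. We have $F_2\rightsquigarrow T^2(2)$ by (b). For the genus two surface $\Sigma_2$, steps (c), (b), (a) and (b) give
$$
\pi_1(\Sigma_2)\rightsquigarrow S^2(2,2,2,2,2,2)\rightsquigarrow S^2(2,2,2,2,2)\rightsquigarrow T^2(2,2)\rightsquigarrow T^2(2).
$$
The third step is the double cover branched over four of the five cone points. Steps (c), (a) and (b) then give
$$
T^2(2)\rightsquigarrow S^2(2,2,2,4)\rightsquigarrow S^2(4,4,4,4)\rightsquigarrow S^2(4,4,4).
$$
The middle step is the $(\Z/2)^2$--cover branched over the three cone points of order two.

The hyperbolic triangle group $\Delta=S^2(4,4,4)$ has trivial center and finite outer automorphism group. Hence $\Aut(\Delta)$ has a finite index subgroup that is a closed orientable surface group of genus at least two. Pass to the preimage of this subgroup, and compose with a map onto $F_2$. The inner automorphisms of $M$ in this preimage have image of finite index in $F_2$.
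\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
The group $G$ is finitely presented, since $M$ and $B$ are. Conjugation gives a homomorphism $G\to\Aut(M)$ that takes $M$ onto $\Inn(M)$. Let $G_0$ be the preimage of the subgroup $A$ in Lemma \ref{aut}, and apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twice}]
(i) Let $f_i\colon X\to C_i$ be the two coordinates of the map. By Stein factorization we may assume that $f_1$ has connected fibers. Since $df_1\wedge df_2$ is nonzero on a dense open set, there is a smooth fiber $X_0$ of $f_1$ on which $f_2$ is not constant. Let $M$ be the image of $\pi_1(X_0)$ in $G$. It is finitely generated.

Over the regular values of $f_1$ we have a fiber bundle, and the fundamental group of its total space maps onto $G$. So $M$ is normal in $G$. Since the fibers are connected, $G/M$ maps onto $\pi_1(C_1)$ and is large.

The restriction of $f_2$ to $X_0$ lifts to the covering of $C_2$ that corresponds to $f_{2*}(M)$. The lift is a nonconstant holomorphic map from a compact manifold, so this covering is compact. Thus $f_{2*}(M)$ has finite index in $\pi_1(C_2)$. Compose $f_{2*}$ with a map of $\pi_1(C_2)$ onto $F_2$, and apply Theorem \ref{main}.

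(ii) Name the fiber subgroups $M$ and $M_2$ so that $M$ is not contained in $M_2$. The image of $M$ in the surface group $G/M_2$ is nontrivial, normal and finitely generated, so it has finite index. Since $G/M$ is large, we conclude as in (i).
\end{proof}

For closed surface bundles, the subgroups we have found are not isomorphic to the groups that contain them. Let $G$ be the group of a genus two bundle over a closed orientable surface of genus at least two, or of a bundle as in Theorem \ref{twice}(ii). It embeds in $\Aut(M)\times G/M$, so it is residually finite. Its finite index subgroup $G'$ is a Poincar\'e duality group of dimension four. By a theorem of Strebel \cite{str}, the infinite index subgroups $H_x$ have cohomological dimension at most three. Each of these bundles therefore has a finite cover whose fundamental group is not determined, among finitely generated residually finite groups, by its finite quotients.

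\end{document}
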